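\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\bW}{\overline W}
\newcommand{\hW}{\widehat W}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf A short proof of unstable shock formation\\ for 2D isentropic compressible Euler}
\author{Claude}
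\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buckmaster and Iyer showed that the 2D isentropic Euler equations in azimuthal symmetry form
$C^{\frac15}$ cusps modeled on an unstable self-similar solution of Burgers' equation, and that
this behavior is stable in $C^8$ after adjusting two parameters. We give a short proof of their
theorem, under weaker hypotheses and with sharper bounds. In the labels of the fast
characteristics, one weighted maximum principle controls the solution up to the blow-up time.
The two parameters are then found by one application of Brouwer's theorem, and the self-similar
profile is read off from a Taylor expansion.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Euler equations in azimuthal symmetry}

Our subject is the formation of non-generic gradient singularities for the planar isentropic Euler
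equations
\begin{equation}\label{eq:Euler}
\p_t(\rho u)+\operatorname{div}(\rho\,u\otimes u)+\tfrac1\gamma\nabla\rho^\gamma=0,\qquad
\p_t\rho+\operatorname{div}(\rho u)=0,
\end{equation}
with velocity $u$, density $\rho>0$ and adiabatic exponent $\gamma>1$. Put
$\lambda=\frac{\gamma-1}2$. Buckmaster, Shkoller and Vicol \cite{BSV} observed that the ansatz
$u_r=r\,a(\theta,t)$, $u_\theta=r\,b(\theta,t)$, $\rho=r^{1/\lambda}P(\theta,t)$, in polar
coordinates, turns \eqref{eq:Euler} into the following system on $\T=\R/2\pi\mathbb Z$:
\begin{equation}\label{eq:abP}
\begin{aligned}
(\p_t+b\p_\theta)a+a^2-b^2+\lambda^{-1}P^{2\lambda}&=0,\\
(\p_t+b\p_\theta)b+2ab+P^{2\lambda-1}\p_\theta P&=0,\\
(\p_t+b\p_\theta)P+\tfrac\gamma\lambda aP+P\p_\theta b&=0.
\end{aligned}
\end{equation}
Restricting to an annulus that moves with the fluid gives solutions of \eqref{eq:Euler} with finite
energy, and these generally carry vorticity.

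\subsection{Earlier work}

Finite-time breakdown for one-dimensional hyperbolic systems goes back to Lax \cite{Lax} and John
\cite{John}. It is also classical that the solution can remain smooth as a function of
characteristic labels while the map from labels to positions degenerates. We refer to Lebaud
\cite{Lebaud}, Alinhac \cite{Alinhac} and Kong \cite{Kong}, and for recent accounts of the generic
case to Anderson, Chaturvedi and Graham \cite{ACG} and Chen, Hu and Shen \cite{CHS}. The same idea
underlies the multi-dimensional results of Christodoulou \cite{Ch} and Luk and Speck \cite{LS}.

For \eqref{eq:abP}, stable $C^{\frac13}$ cusps were constructed in \cite{BSV} using modulated
self-similar variables. Buckmaster and Iyer \cite{BI} obtained the unstable $C^{\frac15}$ cusp in
that framework. Their argument bootstraps the solution, the modulation variables, and the first and
second derivatives of both with respect to two parameters in the data. It then selects the
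parameters by a Newton iteration along a sequence of self-similar times. Unstable profiles for
scalar perturbations of Burgers' equation were treated in \cite{CGM,OP,Yang}. In \cite{CGM,OP} the
data are selected by a topological argument.

The work closest to ours is that of Neal, Shkoller and Vicol. In \cite{NSV1} they studied the stable
azimuthal cusp by characteristics, using transversality of the wave families to trade space
derivatives for time derivatives. In \cite{NSV2} they constructed $C^{\frac1{2n+1}}$ cusps for all
$n$ for the one-dimensional non-isentropic Euler equations. The case $n=2$ is the counterpart of
\cite{BI} for that system, with weaker regularity assumptions. Their proof combines $L^q$ energy
estimates uniform in $q$, stability estimates with respect to the data, the implicit function theorem
and Puiseux series. We take three ideas from these papers: to work with differentiated Riemann
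variables along the fast characteristics, to estimate time derivatives before space derivatives, and
to recognize the cusp by the order of vanishing of the Jacobian of the flow.

\subsection{The unstable Burgers profile}

Let $\bW=\bW_2$ be the odd, decreasing, analytic function on $\R$ defined by
\begin{equation}\label{eq:profile}
x=-\bW(x)-\bW(x)^5 .
\end{equation}
Then $(-t)^{\frac14}\bW\big(x(-t)^{-\frac54}\big)$ solves Burgers' equation for $t<0$; see
\cite{EF,CGM}. For $\nu>0$, the rescaled profile
\begin{equation}\label{eq:profile:nu}
\bW_\nu(x)=\Big(\frac\nu{120}\Big)^{-\frac14}\,\bW\Big(\Big(\frac\nu{120}\Big)^{\frac14}x\Big)
\quad\text{is the unique real solution of}\quad x=-\bW_\nu-\frac\nu{120}\bW_\nu^{\,5}.
\end{equation}
The instability is visible on characteristics. For Burgers' equation with datum $W_0$, the flow
$y\mapsto y+sW_0(y)$ has Jacobian $1+sW_0'(y)$. If $W_0=\bW$, the Jacobian first vanishes at $s=1$,
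where it equals $5y^4+O(y^8)$. A generic perturbation replaces this zero of order four by a zero of
order two. To preserve the order, three derivatives must vanish at one point. The position of the
point is free, so two conditions fall on the data.

\subsection{Rough statement of the result}

\begin{theorem}[Buckmaster--Iyer \cite{BI}]\label{thm:rough}
Some $C^8$ solutions of \eqref{eq:abP} blow up in finite time at exactly one angle, where they form
a $C^{\frac15}$ cusp with asymptotic profile $\bW$. Every sufficiently small $C^8$ perturbation of
their data, written in Riemann invariants, leads to the same behavior after a correction from a fixed
two-dimensional space.
\end{theorem}

What is new here is the proof. Its only outside ingredients, beyond calculus and the
Arzel\`a--Ascoli theorem, are local well-posedness and Brouwer's fixed point theorem.

\section{Statement of the main theorem}

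\subsection{Riemann invariants}

Let $w=b+\lambda^{-1}P^\lambda$ and $z=b-\lambda^{-1}P^\lambda$. As in \cite{BSV,BI}, we take
$\frac{1+\lambda}2t$ as the new time and still call it $t$. Then $v=(v_w,v_z,v_a)=(w,z,a)$ solves
\begin{equation}\label{eq:wza}
\p_tv_i+\Lambda_i(v)\,\p_\theta v_i=f_i(v),\qquad i\in\{w,z,a\},
\end{equation}
where
\begin{align*}
\Lambda_w&=w+\tfrac{1-\lambda}{1+\lambda}z,
&f_w&=-a\big(\tfrac{1-2\lambda}{1+\lambda}z+\tfrac{3+2\lambda}{1+\lambda}w\big),\\
\Lambda_z&=z+\tfrac{1-\lambda}{1+\lambda}w,
&f_z&=-a\big(\tfrac{1-2\lambda}{1+\lambda}w+\tfrac{3+2\lambda}{1+\lambda}z\big),\\
\Lambda_a&=\tfrac1{1+\lambda}(w+z),
&f_a&=-\tfrac2{1+\lambda}a^2+\tfrac1{2(1+\lambda)}(w+z)^2-\tfrac\lambda{2(1+\lambda)}(w-z)^2 .
\end{align*}
The gaps $c_i=\Lambda_w-\Lambda_i$ between the fast speed and the two slow speeds are
\begin{equation}\label{eq:gaps}
c_z=2c_a=\tfrac{2\lambda}{1+\lambda}(w-z).
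\end{equation}

We use the standard local theory in the following form (see \cite[Lemma 2.1]{BSV}, and
\cite[Chapter IV]{Hor} for general systems). Data in $C^8(\T)$ at time $-\eps$ launch a maximal
solution $v\in C([-\eps,T_*);C^8(\T))$, which is unique among $C^1$ solutions. If $T_*<\infty$, then
$\norm{v(t)}_{C^1}$ is unbounded on $[-\eps,T_*)$. By \eqref{eq:wza}, $v$ is $C^8$ jointly in
$(\theta,t)$.

\subsection{Assumptions on the initial data}

Fix $\kappa_0>0$ and a smooth function $\chi$ that equals $1$ on $[-1,1]$ and is supported in
$[-2,2]$. The data $(w_0,z_0,a_0)\in C^8(\T)^3$ are posed at $t=-\eps$. We write
\begin{equation}\label{eq:data}
w_0(\theta)=\kappa_0+\eps^{\frac14}W_0(\eps^{-\frac54}\theta),\qquad
W_0(y)=\bW(y)\chi(\eps^{\frac14}y)+\hW_0(y)+(\alpha y^2+\beta y^3)\chi(y),
\end{equation}
for $y$ in the period interval $I_\eps=[-\pi\eps^{-\frac54},\pi\eps^{-\frac54}]$, and extend
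periodically. The function obtained by setting $\alpha=\beta=0$ is denoted $\check w_0$. Our only
assumption is
\begin{equation}\label{eq:hyp}
\big\|\hW_0\big\|_{C^8}\le\eps,\qquad
\big\|z_0(\eps^{\frac54}\,\cdot)\big\|_{C^8}+\big\|a_0(\eps^{\frac54}\,\cdot)\big\|_{C^8}
\le\eps^{\frac54}.
\end{equation}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $\gamma>1$ and $\kappa_0>0$. There are $C,\underline\eps>0$, depending only on $\gamma$,
$\kappa_0$ and $\chi$, with the following property. If $0<\eps\le\underline\eps$ and
$(\hW_0,z_0,a_0)$ satisfies \eqref{eq:hyp}, then there are $\alpha,\beta$ with
$|\alpha|+|\beta|\le C\eps$ for which the maximal solution $(w,z,a)\in C([-\eps,T_*);C^8(\T))$ of
\eqref{eq:wza}, \eqref{eq:data} behaves as follows.
\begin{enumerate}
\item[(i)] The time $T_*$ is finite. There is a characteristic $\xi(t)$ of speed $\Lambda_w$, ending
at $\theta_*=\xi_*=\xi(T_*)$, such that $\p_\theta w$ stays bounded outside each neighborhood of
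$\theta_*$.
\item[(ii)] For all $t\in[-\eps,T_*)$,
$\norm{a}_{W^{1,\infty}}+\norm{z}_{W^{1,\infty}}+\norm{w}_{L^\infty}\le C$.
\item[(iii)] As $t\to T_*$, $(T_*-t)\,\p_\theta w(\xi(t),t)\to-1$. For all $t\in[-\eps,T_*)$,
\[
\frac1{2(T_*-t)}\le\norm{\p_\theta w(\cdot,t)}_{L^\infty}\le\frac2{T_*-t}.
\]
\item[(iv)] The function $w$ extends continuously to $t=T_*$ and is bounded in $C^{\frac15}(\T)$
uniformly in $t\in[-\eps,T_*]$. There are constants $\kappa_*$ and $\nu>0$ such that
\[
w(\theta,T_*)=\kappa_*-\Big(\frac{120}\nu\Big)^{\frac15}(\theta-\theta_*)^{\frac15}\,(1+o(1))
\qquad\text{as }\theta\to\theta_* .
\]
\item[(v)] With the same constants, and with convergence in $C^5_{\rm loc}(\R)$,
\begin{equation}\label{eq:limit}
\lim_{t\to T_*}(T_*-t)^{-\frac14}\Big(w\big(\xi(t)+x(T_*-t)^{\frac54},t\big)-\kappa_*\Big)
=\Big(\frac\nu{120}\Big)^{-\frac14}\bW\Big(\Big(\frac\nu{120}\Big)^{\frac14}x\Big).
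\end{equation}
\end{enumerate}
The numbers $T_*,\xi_*,\kappa_*,\nu$ are computed from the characteristic flow by
\eqref{eq:formulas}, and they satisfy
\begin{equation}\label{eq:constants}
|T_*|\le C\eps^2,\qquad|\xi_*-\kappa_0\eps|\le C\eps^2,\qquad
|\kappa_*-\kappa_0|\le C\eps^{\frac54},\qquad|\nu-120|\le C\eps .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:open}
For $\eps\le\underline\eps$ there is a nonempty open set $\Xi\subset C^8(\T)^3$ such that each
$(\check w_0,z_0,a_0)\in\Xi$ admits $\alpha,\beta$ for which the conclusions of Theorem
\ref{thm:main} hold.
\end{corollary}

\begin{remark}[Relation to \cite{BI}]
These statements contain Theorem 2.1 and Corollary 2.2 of \cite{BI}. The assumptions there are
$\|\hW_0\|_{C^8}\le\eps^2$ and $\norm{z_0}_{C^8}+\norm{a_0}_{C^8}\le\eps^2$, which imply
\eqref{eq:hyp}. They also include a support condition with a parameter $M$, conditions on the
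derivatives of $\hW_0$ at $0$, and largeness of $\kappa_0$, none of which we need. For small $\eps$,
our bounds imply those stated there, namely $|\alpha|+|\beta|\le\eps^{\frac9{10}}$,
$|\nu-120|\le\eps^{\frac34}$, $|\kappa_*-\kappa_0|\le\eps$ and $|\xi_*|\le4\kappa_0\eps$.
\end{remark}

\begin{remark}[Misprints, and the choice of center]
In the arXiv version of \cite{BI}, the norm of $\hW_0$ is taken over the interval that supports it in
the variable $\theta$. We read it over the corresponding interval in the rescaled variable, since
otherwise most of the datum is unconstrained. Also, the limit is printed with the factor
$(T_*-t)^{+\frac14}$ and the fixed center $\xi_*$. With that factor the limit is zero. The fixed center
escapes to infinity in self-similar coordinates, because $\xi_*-\xi(t)\approx\kappa_0(T_*-t)$. What is
proved in the last section of \cite{BI} is convergence with the exponent $-\frac14$ about a moving
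center, as in \eqref{eq:limit}.

By \eqref{eq:limit}, parts (iii) and (v) are unaffected if $\xi(t)$ is moved by
$o((T_*-t)^{\frac54})$. One may therefore center at a zero of $\p_\theta^4w$, which is the
normalization of \cite{BI}. Such a zero exists within that distance of $\xi(t)$, since
$\bW_\nu^{(4)}(0)=0$ and $\bW_\nu^{(5)}(0)=\nu$.
\end{remark}

\subsection{Strategy of the proof}

Two observations keep the argument short. First, in the labels of the fast flow, the gradients of $z$
and $a$ obey transport equations that do not degenerate when the Jacobian vanishes. There is an
explicit bounded function that increases along both slow families at just the rate needed to absorb
the source terms. Using it as an exponential weight, in the usual way, gives a maximum principle that
is uniform in $\eps$ (Lemma \ref{lem:max}). This replaces the self-similar bootstrap of \cite{BI} and
the energy estimates of \cite{NSV2}.

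Second, each choice of $(\alpha,\beta)$ has its own blow-up time, at which the Jacobian is nonnegative
and has a zero. We arrange for its first three derivatives to vanish at one label. Convexity then
forces that label to be the zero. This step needs only continuity in $(\alpha,\beta)$, which follows
from compactness and uniqueness, so we never differentiate in the parameters or estimate the difference
of two solutions. It gives the existence of $(\alpha,\beta)$, as asserted in \cite{BI}. It does not
give the Lipschitz dependence on the data that \cite{NSV2} obtains for the one-dimensional equations.

\subsection{Notation}

We set $\delta=\eps^{\frac14}$, so that $\eps\delta=\eps^{\frac54}$. For a vector, $|\cdot|$ is the
largest modulus of a component, and $\norm g_{C^k}=\max_{n\le k}\|g^{(n)}\|_\infty$. Unless stated
otherwise, $C$ and the constants in $O(\cdot)$ depend only on $\gamma,\kappa_0,\chi$, and $\eps$ is
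small in terms of these. Throughout Sections \ref{sec:prelim} and \ref{sec:est} we assume
\eqref{eq:hyp}, and $(\alpha,\beta)$ is an arbitrary point of the square
\[
\mathcal B=[-\eps^{\frac9{10}},\eps^{\frac9{10}}]^2 .
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Characteristic variables and their equations}

Introduce coordinates $(y,s)$ by
\begin{equation}\label{eq:coords}
t=-\eps+\eps\delta s,\qquad\theta=\eps\delta X(y,s),\qquad
\p_sX=\Lambda_w(U),\qquad X(y,0)=y,
\end{equation}
where $U=(U_w,U_z,U_a)$ is $v$ evaluated at the point $(\theta,t)$ with coordinates $(y,s)$. They are
defined for $0\le s<S:=(T_*+\eps)/(\eps\delta)$. On this interval $X$ and $U$ are $C^8$, the functions
$X-y$ and $U$ are periodic in $y$, and $J:=\p_yX$ is positive. By the chain rule,
\[
\p_y=\eps\delta J\,\p_\theta,\qquad\p_s=\eps\delta\,(\p_t+\Lambda_w\p_\theta).
\]
Hence, as long as $w>z$, the slow transport operators take the form
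\begin{equation}\label{eq:Ti}
\cT_i:=\mu_i\p_s-\p_y=\eps\delta\mu_i\,(\p_t+\Lambda_i\p_\theta),\qquad
\mu_i:=\frac J{c_i(U)},\qquad i\in\{z,a\}.
\end{equation}
We regard the following as functions of $(y,s)$:
\[
Q=\eps J\,\p_\theta w,\qquad V=(V_z,V_a)=(\p_\theta z,\p_\theta a),\qquad
R=(Q,\eps JV_z,\eps JV_a).
\]
Thus $R=\eps J\p_\theta v$ and $\p_yU=\delta R$. We obtain the closed system
\begin{subequations}\label{eq:system}
\begin{align}
\p_sU&=\delta\eps\,\big(f_w,\ f_z+c_zV_z,\ f_a+c_aV_a\big),\label{eq:U}\\
\p_sQ&=\delta\eps\,\nabla f_w\cdot R,\label{eq:Q}\\
\p_sJ&=\delta\big(Q+\tfrac{1-\lambda}{1+\lambda}\,\eps JV_z\big),\label{eq:J}\\
\cT_iV_i&=\delta\,c_i^{-1}\big(\nabla f_i-V_i\nabla\Lambda_i\big)\cdot R,
\qquad i\in\{z,a\},\label{eq:V}
\end{align}
\end{subequations}
with coefficients evaluated at $U$. Indeed, \eqref{eq:U} is \eqref{eq:wza}. Equations \eqref{eq:Q} and
\eqref{eq:J} are the $y$ derivatives of $\p_sU_w=\delta\eps f_w$ and $\p_sX=\Lambda_w$. Equation
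\eqref{eq:V} is the $\theta$ derivative of \eqref{eq:wza} multiplied by $\eps\delta\mu_i$. No
derivative and no negative power of $J$ appears on the right of \eqref{eq:system}.

\subsection{Bounds on the profile and on the data}

From \eqref{eq:profile} we have $\bW'=-(1+5\bW^4)^{-1}$. So $\bW'$ is even and increases with $|y|$
from $-1$ to $0$. By induction, each derivative of $\bW$ is a bounded rational function of $\bW$. Since
$|y|=|\bW|(1+\bW^4)\le(1+\bW^4)^{\frac54}$, we also have
\begin{equation}\label{eq:Wbar}
|\bW|\le|y|^{\frac15},\qquad|\bW'|\le|y|^{-\frac45},\qquad
\bW=-y+y^5+O(y^9)\ \text{ near }0 .
\end{equation}
In particular $\delta|\bW|\le C\eps^{\frac15}$ for $|y|\le2/\delta$, and $|\bW'|\le\eps^{\frac15}$ for
$|y|\ge1/\delta$. Together with \eqref{eq:data} and \eqref{eq:hyp}, this gives
\begin{equation}\label{eq:W0}
\delta|W_0|\le C\eps^{\frac15},\qquad\norm{W_0'}_{C^7}\le C,\qquad
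|W_0'-\bW'|\le C\eps^{\frac15}\ \text{ on }I_\eps .
\end{equation}
At $s=0$ we have $J=1$ and $Q=W_0'$. Writing $U_\circ=(\kappa_0,0,0)$, we conclude that
\begin{equation}\label{eq:initial}
|U-U_\circ|\le C\eps^{\frac15},\qquad\norm{(U,Q,J,V)}_{C^7_y}\le C\qquad\text{at }s=0 .
\end{equation}
Let $\cK=\{U:|U-U_\circ|\le\kappa_0/4\}$. By \eqref{eq:gaps}, $C^{-1}\le c_z,c_a\le C$ on $\cK$.

\section{Estimates up to the blow-up time}\label{sec:est}

\subsection{A maximum principle for the slow waves}

\begin{lemma}\label{lem:max}
Let $s_1<\min(S,2/\delta)$, and suppose that $U\in\cK$ for $s\le s_1$. Let $G=(G_z,G_a)$ be $C^1$ on
$\R\times[0,s_1]$ and periodic in $y$, with the same period as $U$. Suppose that, for some $K>0$,
\[
|\cT_iG_i|\le K\delta\,(1+|G|),\qquad i\in\{z,a\}.
\]
Then $|G|\le e^{CK}\max\big(1,\norm{G(\cdot,0)}_\infty\big)$ on $\R\times[0,s_1]$.
\end{lemma}

\begin{proof}
Let $L$ be the maximum of $|\Lambda_w|,|\Lambda_z|,|\Lambda_a|$ on $\cK$, and put
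\[
\phi=\delta\,(X-y+Ls).
\]
This function is periodic in $y$, vanishes at $s=0$, and satisfies $0\le\p_s\phi\le2L\delta$. Hence
$0\le\phi\le4L$. Since $J=\mu_i(\Lambda_w-\Lambda_i)$ and $\mu_i>0$,
\[
\cT_i\phi=\delta\big(\mu_i(\Lambda_w+L)-J+1\big)=\delta\big(\mu_i(\Lambda_i+L)+1\big)\ge\delta .
\]
Choose $i$ and $(y,s)$ to maximize $e^{-2K\phi}|G_i|$. Suppose that $s>0$ and the maximum is positive.
At that point $|G|=|G_i|$, the $y$ derivative of $e^{-2K\phi}|G_i|$ vanishes, and its $s$ derivative is
nonnegative. Therefore
\[
0\le e^{2K\phi}\,\cT_i\big(e^{-2K\phi}|G_i|\big)\le K\delta(1+|G_i|)-2K\delta|G_i|,
\]
so $|G_i|\le1$ there. In every case the maximum is at most $\max(1,\norm{G(\cdot,0)}_\infty)$, and the
lemma follows with $C=8L$.
\end{proof}

\subsection{Uniform bounds on five derivatives}

Write $\Phi=(U,Q,J)$.

\begin{proposition}\label{prop:bounds}
For $0\le s<\min(S,2/\delta)$ we have $U\in\cK$ and
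\[
|\p_y^m\p_s^k(\Phi,V)|\le C\qquad\text{whenever }m+k\le5 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: no derivatives.} Suppose that $U\in\cK$ and $J+|Q|+|V|\le\eps^{-\frac12}$ on $[0,s_1]$,
where $s_1<\min(S,2/\delta)$. Then $\eps J|V|\le1$, and \eqref{eq:U}, \eqref{eq:Q} give
$|\p_sU|+|\p_sQ|\le C\delta\eps^{\frac12}$. Integrating from \eqref{eq:initial}, we find
$|U-U_\circ|\le C\eps^{\frac15}$ and $|Q|\le C$. Hence $|R|\le C$, and \eqref{eq:J} gives $J\le C$. Now
\eqref{eq:V} gives $|\cT_iV_i|\le C\delta(1+|V|)$, so $|V|\le C$ by Lemma \ref{lem:max}. For small
$\eps$ these bounds strictly improve the ones assumed. By continuity they hold for all
$s<\min(S,2/\delta)$.

We may now abbreviate \eqref{eq:system} as
\begin{equation}\label{eq:short}
\p_s\Phi=\delta F(\Phi,V),\qquad\mu_i(\Phi)\,\p_sV_i-\p_yV_i=\delta H_i(\Phi,V).
\end{equation}
The functions $F$, $H_i$, $\mu_i$ and their derivatives are bounded on the range of $(\Phi,V)$,
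uniformly in $\eps$.

\emph{Step 2: derivatives in $s$.} At $s=0$ we have $\mu_i\ge C^{-1}$, so \eqref{eq:short} can be solved
for $\p_s(\Phi,V)$. Doing this repeatedly expresses $\p_s^kV(\cdot,0)$ through at most $k$ derivatives
of the data. By \eqref{eq:initial}, $|\p_s^kV(\cdot,0)|\le C$ for $k\le5$.

Let $1\le k\le5$, and assume $|\p_s^lV|\le C$ for $l<k$. Differentiating the first equation in
\eqref{eq:short} gives, for $l=1,\dots,k$ in turn,
\[
|\p_s^l\Phi|\le C\delta,\qquad\text{and hence}\qquad|\p_s^l\mu_i|\le C\delta .
\]
Applying $\p_s^k$ to the second equation gives
\[
\cT_i\,\p_s^kV_i=\delta\,\p_s^k\big[H_i(\Phi,V)\big]
-\sum_{l=1}^k\binom kl\,\p_s^l\mu_i\ \p_s^{k+1-l}V_i .
\]
Every term on the right carries a factor $\delta$, and the only derivative not yet bounded, $\p_s^kV$,
enters linearly. So the right side is at most $C\delta(1+|\p_s^kV|)$ in modulus. Lemma \ref{lem:max}
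gives $|\p_s^kV|\le C$. This proves the proposition for $m=0$.

\emph{Step 3: derivatives in $y$.} Let $1\le m\le5$, and assume the claim for derivatives containing
fewer than $m$ factors $\p_y$. Applying $\p_y^{m-1}\p_s^k$ to
$\p_yV_i=\mu_i\p_sV_i-\delta H_i$ bounds $\p_y^m\p_s^kV$ for $k\le5-m$. The first equation in
\eqref{eq:short} then gives $|\p_s\p_y^m\Phi|\le C\delta(1+|\p_y^m\Phi|)$. As $\delta s\le2$,
Gr\"onwall's inequality bounds $\p_y^m\Phi$. Finally, the identity
$\p_y^m\p_s^k\Phi=\delta\,\p_y^m\p_s^{k-1}[F(\Phi,V)]$ bounds the remaining derivatives, for
$k=1,\dots,5-m$ in turn.
\end{proof}

\subsection{Comparison with Burgers' equation}

Insert Proposition \ref{prop:bounds} into \eqref{eq:U}--\eqref{eq:J} and integrate in $s$. For
$s<\min(S,2/\delta)$ we get
\begin{equation}\label{eq:burgers}
\begin{aligned}
U&=U(\cdot,0)+O(\eps),&\qquad Q&=W_0'+O(\eps),\\
\p_sJ&=\delta\big(W_0'+O(\eps)\big),& J&=1+\delta sW_0'+O(\eps),
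\end{aligned}
\end{equation}
where all errors are measured in $C^4_y$.

\begin{lemma}\label{lem:time}
The number $\tau:=\delta S$ satisfies $\tau=1+O(\eps^{\frac15})$. The functions $X,\Phi,V$ have $C^4$
extensions to $\R\times[0,S]$, on which \eqref{eq:burgers} holds. The function $J_*:=J(\cdot,S)$ is
nonnegative and has a zero, and
\begin{equation}\label{eq:affine}
J(y,s)=\frac sS\,J_*(y)+\Big(1-\frac sS\Big)\big(1+O(\eps)\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $W_0'(0)=-1+O(\eps)$, \eqref{eq:burgers} gives $J(0,s)=1-\delta s+O(\eps)$. As $J>0$ for $s<S$,
this forces $S<2/\delta$. So Proposition \ref{prop:bounds} applies on all of $[0,S)$. The derivatives
of $X,\Phi,V$ of order at most four are then Lipschitz, and they extend to $s=S$. Clearly $J_*\ge0$. If
$J_*$ had no zero, $J$ would have a positive lower bound. Then $\p_\theta w=Q/(\eps J)$, $V$ and $U$
would all be bounded, contrary to the maximality of $T_*$.

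By \eqref{eq:W0}, $\min W_0'=-1+O(\eps^{\frac15})$. The identity
$0=\min J_*=1+\tau\min W_0'+O(\eps)$ now gives the estimate for $\tau$. Finally, \eqref{eq:burgers}
gives
\[
J=J_*-\Big(1-\frac sS\Big)\big(\tau W_0'+O(\eps)\big)\qquad\text{and}\qquad
\tau W_0'=J_*-1+O(\eps),
\]
which together are \eqref{eq:affine}.
\end{proof}

\begin{lemma}\label{lem:cont}
For fixed $\eps,\hW_0,z_0,a_0$, the map $(\alpha,\beta)\mapsto(S,J_*)$ is continuous from $\mathcal B$
to $\R\times C^3$.
\end{lemma}

\begin{proof}
Let $(\alpha_n,\beta_n)\to(\alpha,\beta)$, and mark the corresponding solutions with a subscript $n$. By
Proposition \ref{prop:bounds} and \eqref{eq:coords}, the periodic functions
$(y,r)\mapsto(X_n-y,U_n)(y,rS_n)$ on $\R\times[0,1]$ have uniformly bounded and uniformly Lipschitz
derivatives up to order four. Along a subsequence, $S_n\to\widetilde S>0$ and these functions converge
in $C^4$. Write the limit as $(\widetilde X-y,\widetilde U)(y,r\widetilde S)$, and let
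$\widetilde J=\p_y\widetilde X$.

By Lemma \ref{lem:time}, $\widetilde J\ge\frac12(1-s/\widetilde S)$, and
$\widetilde J(\cdot,\widetilde S)$ has a zero. So the limiting change of variables \eqref{eq:coords} is
a diffeomorphism for $s<\widetilde S$. On compact time intervals in this range, the inverse changes of
variables converge in $C^1$, and hence so do the $v_n$. Their limit is a $C^1$ solution of
\eqref{eq:wza}, with flow $\widetilde X$ and with the data belonging to $(\alpha,\beta)$. By uniqueness,
$\widetilde X=X$ for $s<\min(S,\widetilde S)$. Since $S$ and $\widetilde S$ are the first times at which
$J$ and $\widetilde J$ vanish, $\widetilde S=S$ and $\widetilde J(\cdot,S)=J_*$. The limit does not
depend on the subsequence, so the whole sequence converges.
\end{proof}

\section{Proof of the main theorem}

\subsection{Choice of the parameters}

\begin{proposition}\label{prop:shoot}
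There are $\alpha,\beta,y_*$ with $|\alpha|+|\beta|+|y_*|\le C\eps$ such that
\begin{equation}\label{eq:flat}
J_*(y_*)=J_*'(y_*)=J_*''(y_*)=J_*'''(y_*)=0 .
\end{equation}
For these parameters,
\begin{equation}\label{eq:hq}
\tau=1+O(\eps),\qquad q:=-Q(y_*,S)=1+O(\eps),\qquad h:=J_*^{(4)}(y_*)=120+O(\eps).
\end{equation}
Moreover, if $d(y)$ is the distance from $y$ to $y_*$ modulo the period, then
\begin{equation}\label{eq:lower}
J(y,s)\ge C^{-1}\min\big(1,d(y)^4\big)\qquad\text{on }\R\times[0,S].
\end{equation}
\end{proposition}

\begin{proof}
For every $(\alpha,\beta)\in\mathcal B$, \eqref{eq:data}, \eqref{eq:hyp} and \eqref{eq:burgers} give
\begin{equation}\label{eq:Jstar}
J_*(y)=1+\tau\big(\bW'(y)+2\alpha y+3\beta y^2\big)+O(\eps)\qquad\text{in }C^4([-1,1]).
\end{equation}
Let $(\alpha,\beta,y)$ range over the cube $[-\eps^{\frac9{10}},\eps^{\frac9{10}}]^3$. A product of two
coordinates is then at most $\eps$ in modulus. Since $\bW'=-1+5y^4+O(y^8)$ is analytic, it follows that
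\[
J_*'(y)=2\tau\alpha+O(\eps),\qquad J_*''(y)=6\tau\beta+O(\eps),\qquad
J_*'''(y)=120\tau y+O(\eps).
\]
Hence the map
\[
(\alpha,\beta,y)\longmapsto
\Big(\alpha-\frac{J_*'(y)}{2\tau},\ \ \beta-\frac{J_*''(y)}{6\tau},\ \
y-\frac{J_*'''(y)}{120\tau}\Big)
\]
takes values of size $O(\eps)$, so it sends the cube into itself. It is continuous by Lemma
\ref{lem:cont}. Brouwer's theorem gives a fixed point $(\alpha,\beta,y_*)$. This point has size
$O(\eps)$, and $J_*',J_*'',J_*'''$ vanish at $y_*$.

Fix an absolute constant $\ell\in(0,1)$ such that $\bW^{(5)}\ge100$ on $[-\ell,\ell]$. By
\eqref{eq:Jstar}, $J_*^{(4)}\ge24$ on this interval, so Taylor's theorem gives
\[
J_*(y)\ge J_*(y_*)+(y-y_*)^4\qquad\text{for }|y|\le\ell .
\]
On the rest of $I_\eps$, \eqref{eq:W0}, \eqref{eq:burgers} and Lemma \ref{lem:time} give
\[
J_*=1+\bW'+O(\eps^{\frac15})\ge\tfrac12\big(1+\bW'(\ell)\big)>0 .
\]
But $J_*$ is nonnegative and has a zero in $I_\eps$. That zero can only be $y_*$, which completes
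\eqref{eq:flat}. The last two displays now give $J_*\ge C^{-1}\min(1,d^4)$. Since
$J\ge\min(J_*,\frac12)$ by \eqref{eq:affine}, we obtain \eqref{eq:lower}. Finally, evaluating
\eqref{eq:Jstar} at $y_*$ gives $\tau=1+O(\eps)$. The estimates for $q$ and $h$ then follow from
\eqref{eq:burgers} and \eqref{eq:Jstar}.
\end{proof}

\subsection{Properties of $(w,z,a)$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\alpha,\beta,y_*$ from Proposition \ref{prop:shoot}, and let $\xi(t)=\eps\delta X(y_*,s)$. The
constants in the theorem are
\begin{equation}\label{eq:formulas}
T_*=\eps(\tau-1),\qquad\theta_*=\xi_*=\eps\delta X(y_*,S),\qquad
\kappa_*=U_w(y_*,S),\qquad\nu=\frac h{q^5}.
\end{equation}

\emph{The bounds \eqref{eq:constants}.} The estimates for $T_*$ and $\nu$ follow from \eqref{eq:hq}.
Since $y_*=O(\eps)$, we have $U_w(y_*,0)=\kappa_0+O(\eps^{\frac54})$. By \eqref{eq:hyp} and
\eqref{eq:burgers}, $U_z$ and $U_a$ are $O(\eps)$. Because $f_w$ contains the factor $a$, \eqref{eq:U}
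gives $\p_sU_w=O(\delta\eps^2)$. Hence $U_w(y_*,s)=\kappa_0+O(\eps^{\frac54})$ for all $s\le S$, which
is the estimate for $\kappa_*$. It also shows that $\p_sX(y_*,s)=\kappa_0+O(\eps)$, so
\[
\xi_*=\eps\delta y_*+\eps\tau\big(\kappa_0+O(\eps)\big)=\kappa_0\eps+O(\eps^2).
\]

\emph{Parts (i) and (ii).} Part (ii) is the bound $|U|+|V|\le C$. Since $J\le C$, the point with label
$y$ lies within distance $C\eps\delta\,d(y)$ of $\xi(t)$. So for $t$ near $T_*$, the points outside a
given neighborhood of $\theta_*$ have $d(y)$ bounded below. There $\p_\theta w=Q/(\eps J)$ is bounded,
by \eqref{eq:lower}. This proves (i).

\emph{Part (iii).} Put $\sigma=(T_*-t)/\eps=\delta(S-s)=\tau(1-s/S)$. Then
\[
(T_*-t)\,\p_\theta w=\frac{\sigma Q}J .
\]
By \eqref{eq:affine} and \eqref{eq:hq}, $J\ge(1-C\eps)\sigma$ everywhere, and
$J(y_*,s)=(1+O(\eps))\sigma$. By \eqref{eq:W0} and \eqref{eq:burgers}, $|Q|\le1+C\eps^{\frac15}$
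everywhere, and $Q(y_*,s)=-1+O(\eps)$. Thus
$(T_*-t)\norm{\p_\theta w}_{L^\infty}=1+O(\eps^{\frac15})$, which gives the two inequalities. The limit
in (iii) is the $x$ derivative of \eqref{eq:limit} at $x=0$, and so follows from (v).

In the rest of the proof $\eps$ is fixed, and constants may depend on it.

\emph{Part (iv).} If $0<y'-y\le1$, then \eqref{eq:lower} and $\p_yU_w=\delta Q$ give, for all $s\le S$,
\[
X(y',s)-X(y,s)\ge C^{-1}(y'-y)^5,\qquad|U_w(y',s)-U_w(y,s)|\le C(y'-y).
\]
So $X(\cdot,S)$ is a homeomorphism, and $w$ extends continuously to $t=T_*$. The same inequalities give
the uniform $C^{\frac15}$ bound for points whose labels differ by at most $1$. All other pairs of
points are at distance at least $C^{-1}$, and for them the boundedness of $w$ suffices. At $s=S$,
\eqref{eq:flat} and $\eps\delta=\delta^5$ give, as $y\to y_*$,
\[
\theta-\theta_*=\frac h{120}\,\delta^5(y-y_*)^5\,(1+o(1)),\qquad
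w-\kappa_*=-q\,\delta(y-y_*)\,(1+o(1)).
\]
Eliminating $\delta(y-y_*)$ yields the expansion in (iv).

\emph{Part (v).} Write $y=y_*+\sigma^{\frac14}\zeta$ and define
\[
\cX_\sigma(\zeta)=\sigma^{-\frac54}\big(X(y,s)-X(y_*,s)\big),\qquad
\cW_\sigma(\zeta)=\delta^{-1}\sigma^{-\frac14}\big(U_w(y,s)-\kappa_*\big).
\]
Since $T_*-t=\delta^4\sigma$, the expression under the limit in \eqref{eq:limit} is exactly
$\cW_\sigma(\cX_\sigma^{-1}(x))$. Moreover,
\[
\cX_\sigma(0)=0,\qquad\cX_\sigma'=\sigma^{-1}J(y,s),\qquad
\cW_\sigma(0)=O(\sigma^{\frac34}),\qquad\cW_\sigma'=Q(y,s).
\]
As $J(y_*,S)=0$, equation \eqref{eq:J} gives $\p_sJ(y_*,S)=-\delta q$. By Proposition
\ref{prop:bounds}, therefore,
\[
J(y,s)=J_*(y)+q\sigma+O\big(\sigma|y-y_*|+\sigma^2\big),\qquad
\p_y^kJ(y,s)=J_*^{(k)}(y)+O(\sigma)\quad(1\le k\le4).
\]
Each derivative in $\zeta$ brings a factor $\sigma^{\frac14}$. Using \eqref{eq:flat}, we find that
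$\cX_\sigma'\to q+\frac h{24}\zeta^4$ and $\cW_\sigma'\to-q$ in $C^4_{\rm loc}$ as $\sigma\to0$. Thus
\[
\cX_\sigma\to\cX:=q\zeta+\frac h{120}\zeta^5,\qquad\cW_\sigma\to-q\zeta
\qquad\text{in }C^5_{\rm loc}(\R).
\]
The maps $\cX_\sigma$ are increasing diffeomorphisms of $\R$ and $\cX'\ge q>0$, so
$\cX_\sigma^{-1}\to\cX^{-1}$ in $C^5_{\rm loc}$ as well. Hence $\cW_\sigma\circ\cX_\sigma^{-1}$
converges in $C^5_{\rm loc}$ to $\Omega=-q\,\cX^{-1}$. This function satisfies
\[
x=-\Omega-\frac h{120\,q^5}\,\Omega^5=-\Omega-\frac\nu{120}\,\Omega^5 .
\]
By \eqref{eq:profile:nu}, $\Omega=\bW_\nu$, which proves \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:open} and Theorem \ref{thm:rough}]
For fixed $\eps$, the correspondence between $\check w_0$ and $\hW_0$ in \eqref{eq:data} is an affine
homeomorphism in the $C^8$ topology. Let $\Xi$ be the set of $(\check w_0,z_0,a_0)$ for which both
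inequalities in \eqref{eq:hyp} are strict. It is open and nonempty, and Theorem \ref{thm:main} applies
to each of its points. This proves the corollary.

For Theorem \ref{thm:rough}, recall that $b=\frac12(w+z)$ and
$P=\big(\frac\lambda2(w-z)\big)^{1/\lambda}$. Since $z$ remains Lipschitz and $w-z\ge\kappa_0/2$, both
$b$ and $P$ inherit the cusp of $w$ at $\theta_*$, and their gradients stay bounded away from that
angle.
\end{proof}

\end{document}
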